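\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage[ruled,noline,linesnumbered,noend]{algorithm2e}
\DontPrintSemicolon

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\vars}{\mathrm{vbl}}
\newcommand{\prob}{\mathrm{Pr}}

\begin{document}

\title[Colorings of simple hypergraphs]{A short proof of the Kozik--Shabanov theorem on colorings of simple hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper concerns colorings of simple hypergraphs with bounded edge degrees.
Kozik and Shabanov proved that, for some absolute constant $c>0$, a simple $n$-uniform hypergraph $H$ is $r$-colorable whenever its maximum edge degree satisfies
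\[
  \Delta(H)\leq c\cdot nr^{n-1}.
\]
We give a short proof of this theorem, which applies the ordinary Local Lemma to a single family of events.
It yields $c=1/500$ for all $n\geq 3$ and $r\geq 2$, and it covers list colorings with no additional work.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $H=(V,E)$ is a finite hypergraph with vertex set $V$ and edge set $E$.
It is \emph{$n$-uniform} if all edges have size $n$, and \emph{simple} if no two vertices lie together in more than one edge.
We write $\Delta(H)$ for the \emph{maximum edge degree}, that is, the largest number of other edges met by one edge of $H$.

A coloring of $V$ is \emph{proper} if no edge is monochromatic, and $H$ is \emph{$r$-colorable} if $r$ colors suffice for such a coloring.
If for every assignment of lists $L(v)$ of $r$ colors there is a proper coloring in which each vertex $v$ takes a color from $L(v)$, then $H$ is \emph{$r$-choosable}.
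Colorability corresponds to the case of equal lists.

\bigskip
The study of edge degree conditions for colorability began with Erd\H{o}s and Lov\'asz \cite{ErdLov}, who introduced the Local Lemma and showed that
\begin{equation}\label{bound:erdlov}
  \Delta(H)\leq \frac14 r^{n-1}
\end{equation}
is sufficient for an $n$-uniform hypergraph to be $r$-colorable.
For fixed $r$ and large $n$, the right-hand side can be multiplied by a factor of order $(n/\ln n)^{(r-1)/r}$.
This is due to Radhakrishnan and Srinivasan \cite{RadhSrin} for $r=2$ and to Cherkashin and Kozik \cite{CherKozik} in general.

More is known for simple hypergraphs.
Building on work of Szab\'o \cite{Szabo}, Kostochka and Kumbhat \cite{KostKumb} gained a factor $n^{1-o(1)}$ over \eqref{bound:erdlov} for fixed $r$.
Kozik \cite{Kozik} and Kupavskii and Shabanov \cite{KupShab} came within a logarithm of the factor $n$.
Then Kozik and Shabanov \cite{KozikShab} reached the condition
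\begin{equation}\label{bound:ks}
  \Delta(H)\leq c\cdot nr^{n-1},
\end{equation}
with $c>0$ independent of both $n$ and $r$.
In the other direction, Kostochka and R\"odl \cite{KR} constructed simple hypergraphs which are not $r$-colorable and have $\Delta(H)=O(n^2r^{n-1}\ln r)$.

\bigskip
Our purpose is to give a short proof of \eqref{bound:ks}, in the following form.

\begin{theorem}\label{thm:main}
Let $n\geq 3$ and $r\geq 2$.
Every simple $n$-uniform hypergraph $H$ with
\[
  \Delta(H)\leq \frac{1}{500}\, nr^{n-1}
\]
is $r$-choosable, and in particular $r$-colorable.
\end{theorem}

The list version, with an unspecified constant, is also stated in \cite{KozikShab}, where the necessary change of the algorithm is indicated.
The application to Van der Waerden numbers in that paper involves hypergraphs which are not simple, and we do not treat it.
For recent stronger bounds on these numbers see \cite{CFS,FoxHunter}.

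\bigskip
The proof in \cite{KozikShab} repairs a random coloring by recoloring vertices from a sparse random set of ``free'' vertices.
It has to exclude four kinds of configurations: edges with too many free vertices, two kinds of trees of edges without accidental intersections, and short cycles.
These are combined through a polynomial variant of the Local Lemma.
The only other proof known to us is that of Akhmejanova and Shabanov \cite{AkhShab}, who treat larger edge intersections by extending the same scheme.

We need just one kind of configuration, a tree of between $n/4$ and $n/2$ edges with arbitrary further intersections.
There are two reasons for choosing this size.
\begin{itemize}
\item Such trees are large enough to be exponentially unlikely, so we can afford to lose a factor $2^n$ at the root.
Hence it suffices to catch the algorithm at the moment when a large tree first appears.
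Free vertices are not needed, nor is an estimate for the probability that an edge ends up monochromatic.
\item They are small enough that each of their edges has at least $n/2$ vertices of its own.
An edge closing a cycle can be chosen in only polynomially many ways, and it still contributes an exponentially small factor.
Hence cycles amount to one error term in the count of trees.
\end{itemize}

The recoloring rule, the relation of blaming, and the gain of a factor of order $n$ per edge from a random order are taken from \cite{KozikShab}; see also \cite{Kozik}.
Random recoloring itself goes back to Beck \cite{Beck}.
Trees of distinct but overlapping edges, of polylogarithmic size, form one of the cases in \cite{AkhShab}.
Passing to a witness whose size is prescribed up to a factor of two is a known device in bootstrap percolation \cite{AizLeb} and in work on the Moser--Tardos algorithm \cite{MosTar,CGH}.

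\bigskip
Section \ref{sec:tools} defines the trees and recalls the Local Lemma.
Section \ref{sec:alg} presents the algorithm and shows that its failure produces a bad tree.
In Section \ref{sec:simp} we estimate the probability of bad trees and prove Theorem \ref{thm:main}.
Section \ref{sec:cor} records two consequences.

\section{Notation and tools}\label{sec:tools}

From now on $H$ is simple and $n$-uniform, $\Delta=\Delta(H)$, and lists $L(v)$ of size $r\geq 2$ are fixed.

\subsection{Trees}
An \emph{edge tree} is a rooted tree whose nodes are distinct edges of $H$, such that adjacent nodes intersect.
Non-adjacent nodes may intersect as well.
The \emph{size} of an edge tree $T$ is its number of nodes, and $U(T)\subseteq V$ is the union of its nodes.

Since $H$ is simple, a non-root node $e$ shares exactly one vertex with its parent.
We denote this vertex by $v_e$.
If $f$ is the root of $T$, we put
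\[
  R(T)=f\cup\{v_e:\ e \text{ is a non-root node of } T\}.
\]

\subsection{Local Lemma}
We use the following standard form of the lemma.

\begin{lemma}\label{lm:local}
Let $\mathcal A$ be a finite family of events, where each $A\in\mathcal A$ is determined by a subset $\vars(A)$ of a family of independent random variables.
Suppose that for every $A\in\mathcal A$,
\[
  \prob(A)\leq\frac14
  \qquad\text{and}\qquad
  \sum_{B\neq A:\ \vars(B)\cap\vars(A)\neq\emptyset}\prob(B)\leq\frac14 .
\]
Then with positive probability no event of $\mathcal A$ occurs.
\end{lemma}

This is the general Local Lemma \cite[Lemma 5.1.1]{AlonSpencer} with $x_A=2\,\prob(A)$.
Indeed, the product of $1-x_B$ over the events $B$ in the sum is at least $1-\sum x_B\geq 1/2$.

\section{The recoloring algorithm}\label{sec:alg}

The \emph{input} of the algorithm consists of two distinct colors $a(v),b(v)\in L(v)$ for each vertex $v$, and a linear order $\prec_e$ on the vertices of each edge $e$.

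\medskip
\begin{algorithm}[H]
\caption{Recoloring}\label{alg}
give every vertex $v$ the color $a(v)$\;
\While{some monochromatic edge $e$ has a vertex not yet recolored}{
  let $v$ be the first such vertex of $e$ in the order $\prec_e$\;
  recolor $v$ with $b(v)$, and say that $v$ \emph{blames} $e$\;
}
\end{algorithm}
\medskip

If several edges qualify, any of them may be taken.
No vertex is recolored twice, so the algorithm terminates.

Moreover, \emph{no edge is blamed twice}.
When $v$ comes to blame $e$, all of $e$ has color $a(v)$, and from then on $v$ has color $b(v)$.
So $e$ can become monochromatic again only after all its vertices have been recolored.

Call an edge $f$ \emph{dangerous} if some color belongs to $\{a(u),b(u)\}$ for all $u\in f$.
An edge which is monochromatic at any moment is dangerous.
Call an edge tree $T$ \emph{bad} if its root is dangerous and every non-root node $e$ satisfies the following conditions:
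\begin{enumerate}
\item[(i)] $a(v_e)\in\{a(u),b(u)\}$ for all $u\in e\cap R(T)$;
\item[(ii)] $a(u)=a(v_e)$ for all $u\in e\setminus R(T)$;
\item[(iii)] $v_e\prec_e u$ for all $u\in e\setminus R(T)$.
\end{enumerate}
Whether $T$ is bad depends only on the input.

\begin{prop}\label{prop:witness}
Let $n\geq 4$.
If Algorithm \ref{alg} ends with a coloring which is not proper, then there is a bad edge tree of size $k$ with $n/4<k\leq n/2$.
\end{prop}

\begin{proof}
At each moment consider the directed graph on $E$ with an arc $g\to e$ whenever some vertex of $g$ has already blamed $e$.
Let $C(g)$ be the set of edges reachable from $g$, including $g$ itself, and let $m$ be the maximum of $|C(g)|$ over the dangerous edges $g$.

Initially $m=1$.
A step in which $e$ is blamed creates only arcs ending at $e$, so the new set $C(g)$ lies in the union of the old sets $C(g)$ and $C(e)$.
As $e$ is dangerous, the step at most doubles $m$.
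At the end some edge is monochromatic.
All its vertices have been recolored, since the algorithm has stopped, and they blame $n$ distinct edges.
Thus finally $m\geq n$.
Consequently there is a moment at which $n/4<|C(f)|\leq n/2$ for some dangerous edge $f$.
We stop the algorithm at that moment.

Let $T$ be a spanning tree of $C(f)$ formed by arcs directed away from the root $f$.
The vertex blaming a non-root node $e$ lies both in $e$ and in its parent.
So $T$ is an edge tree, and this vertex is $v_e$.
Every recolored vertex $u\in U(T)$ blames some $e\in C(f)$, by the definition of $C(f)$.
Either $e=f$ and $u\in f$, or $e\neq f$ and $u=v_e$.
Hence no vertex of $U(T)\setminus R(T)$ has been recolored.

Now let $e$ be a non-root node.
Just before $v_e$ was recolored, all of $e$ had color $a(v_e)$, which gives (i).
At that time the vertices of $e\setminus R(T)$ had not been recolored, which gives (ii) and, by the choice of $v_e$, also (iii).
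Thus $T$ is bad.
\end{proof}

\section{Simple hypergraphs}\label{sec:simp}

\subsection{Two estimates}
We first count edge trees, with a weight that accounts for their overlaps.
Put
\[
  \lambda=\Delta r^{1-n}+n^3\,2^{-n/2}.
\]

\begin{prop}\label{prop:count}
Let $v\in V$ and $1\leq k\leq n/2$.
Then
\[
  \sum_{T} r^{1-|U(T)|}\leq k\,4^{k-1}\lambda^k,
\]
where the sum is over the edge trees $T$ of size $k$ with $v\in U(T)$.
\end{prop}

\begin{proof}
List the nodes of $T$ as $e_1,\ldots,e_k$ in breadth-first order, starting from a node $e_1$ which contains $v$ (and need not be the root).
For $j\geq 2$, the node $e_j$ is adjacent to exactly one earlier node $e_{p(j)}$, and $p(2)\leq\cdots\leq p(k)$.
The tree is determined by the list, the sequence $p$, and the index of the root.
There are at most $\binom{2k-2}{k-1}\leq 4^{k-1}$ choices of $p$ and $k$ choices of the index.
We fix both and sum over the lists.

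With $W_j=e_1\cup\cdots\cup e_{j-1}$ we have
\[
  r^{1-|U(T)|}=r^{1-n}\prod_{j=2}^k r^{-|e_j\setminus W_j|}.
\]
There are at most $\Delta+1$ choices of $e_1$, and $(\Delta+1)r^{1-n}\leq\lambda$.
Given $e_1,\ldots,e_{j-1}$, the edge $e_j$ must differ from all of them and meet $e_{p(j)}$.
There are two possibilities.
\begin{itemize}
\item $|e_j\cap W_j|=1$. There are at most $\Delta$ such edges, and each has $|e_j\setminus W_j|=n-1$.
\item $|e_j\cap W_j|\geq 2$. Then $e_j$ contains a vertex of $e_{p(j)}$ and another vertex of $W_j$.
By simplicity these two vertices determine $e_j$, so there are at most $n|W_j|\leq n^3$ such edges.
Each meets every earlier edge at most once, so $|e_j\setminus W_j|\geq n-k\geq n/2$.
\end{itemize}
Hence the sum of $r^{-|e_j\setminus W_j|}$ over the choices of $e_j$ is at most $\lambda$.
Summing successively over $e_k,e_{k-1},\ldots,e_1$ gives at most $\lambda^k$.
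\end{proof}

Now choose the input at random.
The pair $(a(v),b(v))$ is uniform among the ordered pairs of distinct colors of $L(v)$, the order $\prec_e$ is uniform among the linear orders of $e$, and all these choices are independent.
Let $A_T$ be the event that the edge tree $T$ is bad.

\begin{prop}\label{prop:prob}
For every edge tree $T$ of size $k\leq n/2$,
\[
  \prob(A_T)\leq 2^n\left(\frac4n\right)^{k-1}r^{1-|U(T)|}.
\]
\end{prop}

\begin{proof}
For any vertex $u$ and color $i$,
\[
  \prob\bigl(a(u)=i\bigr)\leq\frac1r,
  \qquad
  \prob\bigl(i\in\{a(u),b(u)\}\bigr)\leq\frac2r .
\]
Reveal the pairs of colors node by node, taking parents before children.
The root is dangerous with probability at most $r(2/r)^n$, because the common color must come from the list of any one fixed vertex of the root.
When a non-root node $e$ is reached, $a(v_e)$ is already known.
Each vertex of $e$ not revealed earlier then meets its requirement in (i) or (ii) independently, with probability at most $2/r$ if it lies in $R(T)$ and at most $1/r$ otherwise.
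Outside the root there are $|U(T)|-n$ vertices, and at most $k-1$ of them lie in $R(T)$.
So all the conditions on colors hold with probability at most
\[
  r\left(\frac2r\right)^n 2^{k-1}\,r^{n-|U(T)|}=2^{n+k-1}\,r^{1-|U(T)|}.
\]

A non-root node $e$ has at most one vertex in the root, so $|e\cap R(T)|\leq k\leq n/2$.
Thus (iii) holds for $e$ with probability $1/(|e\setminus R(T)|+1)\leq 2/n$.
The $k-1$ orders involved are independent of each other and of the colors, and the bound follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
First let $n\leq 125$.
In the random coloring $a$, an edge is monochromatic with probability at most $r^{1-n}\leq 1/4$, and $\Delta r^{1-n}\leq n/500\leq 1/4$.
By Lemma \ref{lm:local} this coloring is proper with positive probability.

Now let $n\geq 126$.
Then
\[
  q:=\frac{16\lambda}{n}\leq\frac{16}{500}+16n^2\,2^{-n/2}<\frac1{30}.
\]
We apply Lemma \ref{lm:local} to the events $A_T$, where $T$ ranges over the edge trees of size $k$ with $n/4<k\leq n/2$.
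By Propositions \ref{prop:count} and \ref{prop:prob}, for every vertex $v$,
\[
  \sum_{T:\ v\in U(T)}\prob(A_T)
  \leq \frac{n\,2^n}{16}\sum_{n/4<k\leq n/2}k\,q^k
  \leq \frac{n^2\,2^n}{16}\,q^{n/4}
  =\frac{n^2}{16}\,(16q)^{n/4},
\]
where the second inequality uses $k\leq n/2$ and $q\leq 1/2$.

The event $A_T$ is determined by the pairs of colors on $U(T)$ and the orders on the nodes of $T$.
So it shares a variable with $A_{T'}$ only if $U(T)$ meets $U(T')$.
Since $|U(T)|\leq n^2/2$, the events sharing a variable with $A_T$, including $A_T$ itself, have total probability at most
\begin{equation}\label{eq:final}
  \frac{n^4}{32}\,(16q)^{n/4}.
\end{equation}
This is at most $\frac{n^4}{32}(8/15)^{n/4}$, which is less than $1/40$ at $n=126$ and decreases for larger $n$.

By Lemma \ref{lm:local} there is an input for which none of these trees is bad.
By Proposition \ref{prop:witness}, Algorithm \ref{alg} turns this input into a proper coloring from the lists.
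\qed

\section{Corollaries}\label{sec:cor}

If every vertex lies in at most $d$ edges, then $\Delta(H)\leq n(d-1)$.
This gives an explicit form of the vertex degree bound from \cite{KozikShab}.

\begin{corollary}
Let $n\geq 3$ and $r\geq 2$.
A simple $n$-uniform hypergraph which is not $r$-choosable has a vertex lying in more than $1+r^{n-1}/500$ edges.
\end{corollary}

For large $n$, the argument of \cite{KozikShab} allows any constant below $2^{-3}e^{-4}\approx 1/437$ in \eqref{bound:ks}.
The proof above allows slightly more.

\begin{corollary}
For every $c<1/256$ there is $n_0$ such that, for all $n\geq n_0$ and $r\geq 2$, every simple $n$-uniform hypergraph with $\Delta(H)\leq c\cdot nr^{n-1}$ is $r$-choosable.
\end{corollary}

\begin{proof}
Here $16q\leq 256c+256n^2\,2^{-n/2}$, which for large $n$ is at most a constant smaller than $1$.
So \eqref{eq:final} tends to zero uniformly in $r$, and the rest of the proof is unchanged.
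\end{proof}

\end{document}
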